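\documentclass[prx,twocolumn,nofootinbib,amsmath,amssymb,10pt]{revtex4}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Symmetrization Postulate from the Additivity of Mean Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Operational derivations of the symmetrization postulate assume from the outset that the many-particle theory is governed by a simpler one, such as a model of labeled particles or a group of one-particle transformations. Here we show that this dependence can itself be derived. We allow each beam splitter to act on the occupation patterns of $N$ indistinguishable particles by an arbitrary unitary matrix, and require that \emph{mean counts add}: the average number of particles reaching a detector is the sum of the averages found when the particles are sent one at a time. We prove that, if this holds in all circuits of at most three beam splitters, then particles prepared in distinct modes have permanents or determinants as their amplitudes in every circuit. Circuits of two beam splitters do not suffice. The derivation is also stable. If mean counts add to within~$\eps$ for $N$ particles in $d$ modes, then every circuit of $L$ beam splitters follows the bosonic or the fermionic rule to within $L\,\mathrm{poly}(N,d)\sqrt{\eps}$. In particular, Abelian anyons must reveal themselves in mean counts, in any geometry.
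\end{abstract}

\maketitle

Much of the quantum formalism has now been reconstructed from statements about experiments. Such a reconstruction shows which observations a given rule rests upon, and so where the rule might fail. The symmetrization postulate, according to which identical particles are bosons or fermions, is a natural target, since topological arguments indicate that it can fail in the plane~\cite{LD,LM}.

Goyal~\cite{Goyal15,Goyal19} derived the postulate within Feynman's formulation of quantum theory. His \emph{operational indistinguishability postulate} (OIP) asserts that an $N$-particle amplitude is a continuous function of the $N!$ amplitudes~$\alpha_\pi$ of the corresponding transitions of distinguishable particles. A second function is postulated for two-stage experiments. The sum, product and conjugation rules, with an isolation condition, then force the amplitude to be
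\begin{equation}\label{eq:goyal}
\sum_{\pi\in S_N}(\sgn\pi)^\sigma\alpha_\pi,\qquad \sigma\in\{0,1\}.
\end{equation}

Later work has started from other premises. Medina S\'anchez and Daki\'c~\cite{SD} assume that the many-particle system carries a representation of the one-particle group~$U(d)$ in which phases act locally, and classify the resulting statistics. Mekonnen, Galley and M\"uller~\cite{MGM} start from a representation of the permutation group, and exclude parastatistics by strengthened invariance principles. Karczewski \emph{et al.}~\cite{KMKK} assume no group, and impose a no-interaction condition on transition probabilities, but find that it admits statistics beyond those of quantum theory.

However, those arguments that do reach the postulate take for granted that a labeled model or a group controls the many-particle evolution. This is precisely what is in doubt for anyons, where two processes with the same effect on one particle can have different effects on two. Indeed, anyonic phases can be absorbed into the~$\alpha_\pi$, so the OIP does not exclude them~\cite{NG}. Moreover, these premises are exact statements about amplitudes or representations, and the derivations give no error bound when they hold only approximately.

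Here we show that the OIP can be replaced by a condition on mean detector counts in circuits of three beam splitters. We retain Feynman's rules and atomic outcomes. We assume no labeled model, no group representation, no continuity and no conjugation rule. It is well known that mean counts are additive for bosons, fermions and distinguishable particles alike, and for this reason they are regarded as uninformative about statistics~\cite{Mayer,Tichy}. We prove a converse, with an error bound that is polynomial in the size of the system.

The derivation draws on several existing ideas. The recovery of operator identities from measured inner products comes from self-testing~\cite{MY}. The linearization of a commutativity condition is standard in the theory of commutativity-preserving maps~\cite{BS}. The relations that result are those of Steinberg, familiar from root-graded Lie algebras~\cite{BM}, and the identification of statistics through hopping operators is due to Levin and Wen~\cite{LW}. All that we need of these ideas is proved below.

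\section*{Counting Indistinguishable Particles}

Consider $N\ge2$ particles in $d\ge\max(N,3)$ modes. A counting measurement returns a \emph{pattern} $m=(m_1,\dots,m_d)$ of non-negative integers with sum~$N$. We do not specify the set~$\Omega$ of patterns that can occur. We suppose only that it contains one \emph{collision-free} pattern, that is, one with all $m_j\le1$.

As in Ref.~\cite{Goyal15}, each outcome is atomic and can serve as a preparation, and Feynman's rules apply. Thus the patterns in~$\Omega$ label an orthonormal basis~$\ket m$, each device has a unitary matrix of transition amplitudes, and the matrices of devices in series multiply. We write $n_j\ket m=m_j\ket m$.

A \emph{gate}~$g$ is a device coupled to two modes, $i$ and~$j$. On a lone particle, it acts by a matrix $u_g\in U(d)$ that is the identity outside these modes. We suppose that every $2\times2$ unitary, on every pair of modes, is realized by at least one gate. On $N$ particles, the gate acts by an unknown unitary~$W_g$ that leaves the other counts unchanged:
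\begin{equation}\label{eq:iso}
[W_g,n_k]=0\qquad(k\ne i,j).
\end{equation}
The amplitudes in~$W_g$ may depend in any way on the positions of the other particles, and two gates with the same~$u_g$ may have unrelated~$W_g$. A \emph{circuit}~$\cC$ is a sequence of gates, and $u_\cC$ and~$W_\cC$ are the ordered products of their matrices.

Suppose that the pattern~$\ell$ is sent through~$\cC$. If the particles were sent one at a time, the mean count in mode~$j$ would total $\sum_i|(u_\cC)_{ji}|^2\ell_i$. We say that \emph{mean counts add to within~$\eps$} if
\begin{equation}\label{eq:add}
\Bigl|\bra\ell W_\cC^\dagger n_jW_\cC\ket\ell-\sum_i|(u_\cC)_{ji}|^2\ell_i\Bigr|\le\eps
\end{equation}
for all $\ell\in\Omega$, all~$j$, and all circuits of at most three gates. This is our only assumption relating $W_g$ to~$u_g$.

When $\eps=0$, Eq.~\eqref{eq:iso} is redundant. For a single gate, the matrix $p_{m\ell}=|\bra mW_g\ket\ell|^2$ is doubly stochastic, and Eq.~\eqref{eq:add} gives $\sum_mp_{m\ell}m_k=\ell_k$ for $k\ne i,j$. Hence $\sum_{m,\ell}p_{m\ell}(m_k-\ell_k)^2=0$, which is Eq.~\eqref{eq:iso}.

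To state the result, let $V_0$ be the set of all patterns and $V_1$ the set of collision-free patterns. Let $\Gamma_\sigma(u)$ be the usual bosonic ($\sigma=0$) or fermionic ($\sigma=1$) evolution on the span of~$V_\sigma$:
\begin{equation}\label{eq:Gamma}
\bra m\Gamma_\sigma(u)\ket\ell=\sum_{\pi\in S_N}\frac{(\sgn\pi)^\sigma}{\sqrt{\ell!\,m!}}\prod_{k=1}^Nu_{m[\pi(k)],\,\ell[k]}.
\end{equation}
Here $m!=\prod_jm_j!$, and $m[1]\le\dots\le m[N]$ lists the occupied modes with multiplicity. Both rules satisfy Eq.~\eqref{eq:add} with $\eps=0$.

\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $K$ and~$\kappa$ with the following property. Assume Eqs.~\eqref{eq:iso} and~\eqref{eq:add}, and suppose that $\eta=K(Nd)^\kappa\sqrt\eps<1$. Then there is a $\sigma\in\{0,1\}$ such that $V_\sigma\subseteq\Omega$ and, after possibly conjugating all the~$W_g$ and changing the phases of the vectors~$\ket m$, every circuit of $L$ gates satisfies}
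\begin{equation}\label{eq:main}
\bigl\|W_\cC\psi-e^{\ii\varphi_\cC}\,\Gamma_\sigma(u_\cC)\psi\bigr\|\le L\eta
\end{equation}
\emph{for all unit vectors~$\psi$ in the span of~$V_\sigma$. The phase~$\varphi_\cC$ depends only on the circuit.}\medskip

Neither complex conjugation nor the phases affect any transition probability. Hence, for every input in~$V_\sigma$, the output distribution lies within total variation distance~$L\eta$ of the bosonic or the fermionic one. For $\eps=0$, the rule is exact.

In the proof, we call a number or operator \emph{negligible} if its modulus or operator norm is at most $K'(Nd)^{\kappa'}\sqrt\eps$ for some absolute constants $K',\kappa'$. We write $A\approx B$ if $A-B$ is negligible. Negligibility survives sums of polynomially many terms, and multiplication by a bounded number of operators of polynomial norm. Only finitely many pairs $(K',\kappa')$ occur. By choosing $K$ and~$\kappa$ large, we may therefore assume that every negligible quantity is below $1/(100d)$. For $\eps=0$, the symbol~$\approx$ means equality.

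We begin by associating an observable $n(X)$ with each $d\times d$ matrix~$X$. Let $e_{ij}$ be the matrix units, and set $n(e_{jj})=n_j$. For each $i<j$, choose two gates~$h$ on these modes for which $u_h^\dagger(e_{ii}-e_{jj})u_h$ equals $e_{ij}+e_{ji}$ and $\ii(e_{ij}-e_{ji})$, respectively. For these two gates, set
\begin{equation}\label{eq:defn}
n\bigl(u_h^\dagger(e_{ii}-e_{jj})u_h\bigr)=W_h^\dagger(n_i-n_j)W_h.
\end{equation}
This is the count difference behind a balanced beam splitter. We have now defined $n$ on a basis of Hermitian matrices, and we extend it complex-linearly. Then $n(X^\dagger)=n(X)^\dagger$.

The first consistency relation states that every gate transforms these observables as it transforms their arguments. For $\|X\|\le1$,
\begin{equation}\label{eq:cov}
W_g^\dagger\,n(X)\,W_g\approx n(u_g^\dagger Xu_g).
\end{equation}
It is proved in Appendix~\ref{app:cov}. The idea is that mean counts fix the Hilbert--Schmidt inner products needed to compute the distance between the two sides. The left side involves two gates and the right side one, which is why three gates are needed. The appendix also shows that $\Omega$ is invariant under permutations of the modes, and that a gate whose one-particle matrix is a transposition~$\tau$ satisfies
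\begin{equation}\label{eq:swap}
W_g\ket m\approx e^{\ii\theta(m)}\ket{\tau m}.
\end{equation}

The second relation follows because counts commute. Let $X$ be Hermitian with $\|X\|\le1$, and write $X=u^\dagger Zu$ with $Z$ diagonal. Every $u\in U(d)$ is a product of at most $d^2$ two-mode unitaries~\cite{Reck}. If $W$ is the matrix of a corresponding circuit, Eq.~\eqref{eq:cov} gives $n(X)\approx W^\dagger n(Z)W$ and $n(X^2)\approx W^\dagger n(Z^2)W$. Thus $[n(X^2),n(X)]\approx0$.

Now write $X\circ Y=XY+YX$, and consider the symmetric trilinear expression
\begin{multline}\label{eq:pol}
[n(X_1\circ X_2),n(X_3)]+[n(X_2\circ X_3),n(X_1)]\\+[n(X_3\circ X_1),n(X_2)].
\end{multline}
When all three arguments equal~$X$, it equals $6[n(X^2),n(X)]$. By polarization and complex linearity, it is negligible for all matrices of norm at most one.

Set $E_{ij}=n(e_{ij})$ for $i\ne j$. For distinct $i,j,k$, the arguments $(e_{ij},e_{jk},e_{ii})$ in Eq.~\eqref{eq:pol} give
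\begin{equation}\label{eq:E1}
[E_{ij},E_{jk}]\approx[n_i,E_{ik}].
\end{equation}
Next, suppose that $j\ne k$, $i\ne l$ and $(k,l)\ne(i,j)$. Use the arguments $(e_{ij},e_{jj},e_{kl})$ if $l\ne j$, and $(e_{ij},e_{ii},e_{kj})$ if $l=j$. In either case,
\begin{equation}\label{eq:E2}
[E_{ij},E_{kl}]\approx0.
\end{equation}

\section*{Solution of the consistency relations}

We now determine the matrix elements of the~$E_{ij}$, and then those of the gates.

\emph{Moves.} Let $\delta_{ij}$ be the vector with $1$ in place~$i$, $-1$ in place~$j$, and zeros elsewhere. By Eqs.~\eqref{eq:iso} and~\eqref{eq:defn}, $E_{ij}$ can take~$m$ only to patterns $m+w\delta_{ij}$, where $w$ is an integer and $|w|\le N$. The part with $w=0$ is negligible, by Eq.~\eqref{eq:add} for a single gate. For $w\ne0$, denote the corresponding part by~$wF^w_{ij}$, so that
\begin{equation}\label{eq:EF}
E_{ij}\approx\sum_{w\ne0}wF^w_{ij},\qquad (F^w_{ij})^\dagger=F^w_{ji}.
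\end{equation}
We call $m\to m+w\delta_{ij}$ a \emph{move} of weight~$w$ and direction~$ij$. Its \emph{amplitude} is the corresponding matrix element of~$F^w_{ij}$, taken to be zero if either pattern lies outside~$\Omega$.

The part of an operator that shifts all patterns by a given vector has norm equal to its largest matrix element in modulus. Extracting this part therefore cannot increase the norm. In each of Eqs.~\eqref{eq:E1} and~\eqref{eq:E2}, the two vectors~$\delta$ on the left are linearly independent, so different pairs of weights give different shifts. Under the same conditions on the indices, we obtain
\begin{subequations}\label{eq:F}
\begin{align}
[F^w_{ij},F^{w'}_{jk}]&\approx\begin{cases}F^w_{ik},&w=w',\\0,&w\ne w',\end{cases}\label{eq:F1}\\
[F^w_{ij},F^{w'}_{kl}]&\approx0.\label{eq:F2}
\end{align}
\end{subequations}

We need two consequences. First,
\begin{equation}\label{eq:mix}
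[F^w_{ij},F^{w'}_{kl}]\approx0\quad\text{for $w\ne w'$ and all directions.}
\end{equation}
Only the directions $kl=ij$ and $kl=ji$ are not covered by Eq.~\eqref{eq:F}. For these, use a third mode~$p$ to write $F^{w'}_{kl}\approx[F^{w'}_{kp},F^{w'}_{pl}]$, and note that $F^w_{ij}$ commutes with both factors up to negligible terms.

Second, the diagonal operator $D^w_{ij}=[F^w_{ij},F^w_{ji}]$ satisfies
\begin{equation}\label{eq:D}
[D^w_{ij},F^w_{kl}]\approx(\delta_{ij}\cdot\delta_{kl})\,F^w_{kl}.
\end{equation}
To see this, drop the superscript and take $p\ne i,j$. The Jacobi identity and Eq.~\eqref{eq:F} give $[D_{ij},F_{ip}]\approx[F_{ij},F_{jp}]\approx F_{ip}$ and $[D_{ij},F_{pj}]\approx[F_{pi},F_{ij}]\approx F_{pj}$. Since $F_{ij}\approx[F_{ip},F_{pj}]$, it follows that $[D_{ij},F_{ij}]\approx2F_{ij}$. The remaining cases follow by taking adjoints or, for disjoint pairs of modes, from Eq.~\eqref{eq:F2}.

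\emph{Open and closed moves.} Let $f_-,f,f_+$ be the amplitudes of three consecutive moves of the same weight and direction. The matrix element of $[D_{ij},F_{ij}]\approx2F_{ij}$ along the middle move reads
\begin{equation}\label{eq:gap}
\bigl(2|f|^2-|f_-|^2-|f_+|^2-2\bigr)f\approx0.
\end{equation}
Call a move \emph{open} if $|f|^2>1/2$, and \emph{closed} otherwise. For a closed move, the bracket is at most~$-1$. Hence \emph{every closed move has negligible amplitude}, with a bound that is the same for all moves. This gap prevents errors from accumulating in the inductions below.

The reverse of an open move is open and has the same weight. By Eqs.~\eqref{eq:cov} and~\eqref{eq:swap}, a transposition of modes changes the modulus of an amplitude negligibly. Because of the gap, the set of open moves is therefore invariant under all permutations of the modes.

\emph{Only one weight occurs.} A move that leaves a collision-free pattern can be open only if its weight is~$\pm1$. Suppose that both signs occur. By permutation invariance, we may take the two moves to leave the same pattern~$\ell$ and to empty the same mode~$j$. Let $F$ and~$F'$ be their operators, and let $m$ be the pattern reached by~$F$. Then $\|F'F^\dagger\ket m\|>1/2$. But $F^\dagger F'\ket m=0$, since $m_j=0$. This contradicts Eq.~\eqref{eq:mix}.

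Conjugating all the~$W_g$ preserves our assumptions. By Eq.~\eqref{eq:defn}, it replaces $E_{ij}$ by the complex conjugate of~$E_{ji}$, and so reverses the sign of every weight. We may thus assume that all open moves leaving collision-free patterns have weight~$1$. Write $F_{ij}=F^1_{ij}$ and $D_{ij}=D^1_{ij}$.

Let $V$ consist of the collision-free patterns and all patterns reachable from them by open moves of weight~$1$. We claim that every move of weight $w\ne1$ leaving a pattern in~$V$ is closed. Suppose that this holds at~$m$, and that $F_{ij}\ket m=f\ket{m'}$ is an open move. By Eq.~\eqref{eq:mix},
\begin{equation*}
fF^w_{kl}\ket{m'}\approx F_{ij}F^w_{kl}\ket m\approx0.
\end{equation*}
So these moves are also closed at~$m'$, and the claim follows by induction. If $P$ projects onto the span of~$V$, then
\begin{equation}\label{eq:P}
E_{ij}P\approx F_{ij}P\approx PF_{ij}.
\end{equation}

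\emph{Moduli of the amplitudes.} Fix a direction~$ij$. Each $m\in V$ lies on a maximal chain $m^0\to\dots\to m^t$ of open moves in this direction, where $0\le t\le N$. Let $a_r$ be the squared modulus of the amplitude of the move into~$m^r$. Then $a_0\approx a_{t+1}\approx0$, and Eq.~\eqref{eq:gap} gives $2a_r-a_{r-1}-a_{r+1}\approx2$ for $1\le r\le t$. Solving this difference equation amplifies errors by at most $O(N^2)$. Therefore
\begin{equation}\label{eq:chain}
a_r\approx r(t+1-r),\qquad \bra{m^r}D_{ij}\ket{m^r}\approx2r-t.
\end{equation}

We claim that, at the pattern $m=m^r$,
\begin{equation}\label{eq:centre}
2r-t=m_i-m_j.
\end{equation}
Both sides are integers. By Eq.~\eqref{eq:D}, they change by the same amount along any open move. It therefore suffices to consider collision-free~$m$. If $m_i=m_j$, the transposition of $i$ and~$j$ fixes~$m$ and reverses its chain, so $2r=t$. If $m_i\ne m_j$, consider the two patterns with one particle in $\{i,j\}$ and the other counts as in~$m$. On their span, $E_{ij}+E_{ji}$ has norm one, by Eq.~\eqref{eq:defn}. By Eq.~\eqref{eq:P}, the move between them is then open, so $t=1$ and $r=m_i$. This proves Eq.~\eqref{eq:centre}.

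Applying Eq.~\eqref{eq:centre} at the end of the chain shows that its length~$t_{ij}$ is at most $m_i+m_j$. Also, $D_{ij}P\approx(n_i-n_j)P$. If we set $F_{ii}=n_i$, the operators~$F_{ij}$ thus obey the commutation relations of the matrix units on the span of~$V$, up to negligible terms.

It follows, using Eq.~\eqref{eq:P}, that the diagonal operator $\Lambda=\sum_{i,j}F_{ij}F_{ji}$ satisfies $[\Lambda,F_{kl}]P\approx0$. By Eqs.~\eqref{eq:chain} and~\eqref{eq:centre}, its value at~$m$ differs negligibly from the integer
\begin{equation}\label{eq:cas}
\lambda(m)=\sum_im_i^2+\sum_{i<j}\Bigl[t_{ij}+\frac{t_{ij}^2-(m_i-m_j)^2}2\Bigr].
\end{equation}
Hence $\lambda$ is constant along open moves. Since each bracket increases strictly with~$t_{ij}$, we have $\lambda(m)\le N^2+(d-1)N$. Equality holds exactly when $t_{ij}=m_i+m_j$ for all pairs.

Now consider the moves of weight~$1$ that create a doubly occupied mode from a collision-free pattern. They are all related by permutations, so there are only two cases.

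If they are all closed, then $V=V_1$, and every open move in~$V$ has amplitude of modulus $\approx1$. This is the exclusion principle. We set $\sigma=1$.

If they are all open, then $\lambda$ takes its maximum value on the collision-free patterns, and hence throughout~$V$. Every chain then has full length, so any particle can be moved to any mode. Thus $V=V_0$, and Eq.~\eqref{eq:chain} gives
\begin{equation}\label{eq:bose}
\bigl|\bra{m+\delta_{ij}}F_{ij}\ket m\bigr|^2\approx(m_i+1)\,m_j.
\end{equation}
This is bosonic enhancement. We set $\sigma=0$.

In both cases, the moduli are those of the usual hopping operators $G_{ij}=a_i^\dagger a_j$ of bosons or fermions. Appendix~\ref{app:phases} shows that the phases also agree, after a change in the phases of the vectors~$\ket m$. With $G(X)=\sum_{i,j}X_{ij}G_{ij}$, we therefore have, on the span of~$V_\sigma$ and for $\|X\|\le1$,
\begin{equation}\label{eq:nG}
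n(X)\approx G(X).
\end{equation}

\emph{The gates.} Fix a gate~$g$, and write $\Gamma=\Gamma_\sigma(u_g)$. The operator $T=W_g\Gamma^\dagger$ is an isometry defined on the span of~$V_\sigma$. Since $\Gamma^\dagger G(X)\Gamma=G(u_g^\dagger Xu_g)$, Eqs.~\eqref{eq:cov} and~\eqref{eq:nG} give
\begin{equation}\label{eq:T}
n(X)\,T\approx W_g\,G(u_g^\dagger Xu_g)\,\Gamma^\dagger=T\,G(X).
\end{equation}
In particular, $n_jT\approx Tn_j$ for all~$j$. The average of $e^{\ii\theta\cdot n}Te^{-\ii\theta\cdot n}$ over $\theta\in[-\pi,\pi]^d$ is the diagonal part~$T_0$ of~$T$. Hence
\begin{equation*}
\|T-T_0\|\le\pi\sum_j\|n_jT-Tn_j\|\approx0,
\end{equation*}
and the diagonal entries of~$T_0$ have modulus $\approx1$.

Equations~\eqref{eq:nG} and~\eqref{eq:T} now give $[G_{ij},T_0]\approx0$. The nonzero matrix elements of the~$G_{ij}$ have modulus at least one, and they join any two patterns of~$V_\sigma$ in at most $N$ steps. So all the diagonal entries of~$T_0$ differ negligibly from a single phase. This is Eq.~\eqref{eq:main} for $L=1$. Since each $\Gamma_\sigma(u_g)$ preserves the span of~$V_\sigma$ and each $W_g$ is unitary, the errors of successive gates add. The theorem is proved.

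\section*{Range of Validity}

\emph{Recovery of the OIP.} Let $\eps=0$, and admit further devices that change no count. Each multiplies~$\ket m$ by some phase, and can represent an arbitrary interaction potential. Send $N$ distinguishable particles through the same sequence of devices. Let each gate act on them as~$u_g^{\otimes N}$, and let each new device apply the phase of their occupation pattern. By the theorem, our evolution is the restriction of this one to the symmetric or antisymmetric subspace, up to an overall phase. Its amplitudes are therefore given by Eq.~\eqref{eq:goyal}, divided by $\sqrt{\ell!\,m!}$. By the Trotter formula, such sequences approximate the evolution under any one-particle Hamiltonian plus potential. For all these processes, the OIP is thus a consequence of our assumptions.

The theorem treats each~$N$ separately. If two particles enter a balanced gate through different ports, they leave through different ports with probability~$\sigma$~\cite{HOM}. Goyal's isolation condition says that particles elsewhere do not affect this probability. Under that condition, $\sigma$ is independent of~$N$.

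\emph{Anyons.} When $\eps=0$, a gate between distant modes may be any composite of neighboring elements that has the required one-particle matrix. The theorem therefore applies on any connected network, planar or not, and no braiding phase is then observable. More generally, suppose that two circuits of at most $L$ gates have the same one-particle matrix, and that their output distributions from a collision-free input are at total variation distance~$\Delta$. Equation~\eqref{eq:main} gives $\Delta\le2L\eta$, that is,
\begin{equation}
\eps\ge\frac{\Delta^2}{4K^2L^2(Nd)^{2\kappa}}.
\end{equation}
So any observable braiding phase entails a failure of additivity in some three-gate circuit. For Abelian anyons, this gives a precise form to the expectation that there is no free-particle theory of anyons~\cite{WH}.

\emph{Three gates are necessary.} Take $\Omega=V_1$ and $|q|=1$. Let a gate on modes $i<j$ act as~$1$ if both are empty, and as $\det u$ if both are occupied. If exactly one is occupied, let it act as
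\begin{equation*}
\begin{pmatrix}u_{ii}&q^{s}u_{ij}\\q^{-s}u_{ji}&u_{jj}\end{pmatrix},
\end{equation*}
where $s$ is the number of particles strictly between $i$ and~$j$. This describes fermions for $q=-1$, hard-core bosons for $q=1$, and otherwise lattice anyons of the kind studied in Ref.~\cite{TGB}.

For every~$q$, all two-gate circuits have exactly the fermionic probabilities. Indeed, if the gates act on the same pair, then $s$ is unchanged and $q$ drops out of the probabilities. If they act on different pairs, then the initial and final patterns determine the intermediate one, so each amplitude is a single product whose modulus is independent of~$q$.

Now let $R_{ij}(\theta)$ be the real rotation by~$\theta$ that turns mode~$i$ toward mode~$j$. Apply $R_{12}(\pi/4)$, $R_{23}(\pi/2)$ and $R_{13}(-\pi/4)$, in this order. A lone particle from mode~$1$ returns to mode~$1$, and one from mode~$3$ ends in mode~$2$. For the input $\ket{101}$, additivity thus predicts $\langle n_3\rangle=0$. But the output is
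\begin{equation*}
\tfrac12(q-1)\ket{110}+\tfrac12(1+q^{-1})\ket{011},
\end{equation*}
so $\langle n_3\rangle=|1+q|^2/4$, which vanishes only for fermions. Hence `three' cannot be replaced by `two' in the theorem.

\emph{The other assumptions.} A collision-free outcome is needed: a rigidly bound pair that moves as one particle has additive mean counts. Atomic outcomes are also needed, since distinguishable particles have additive mean counts too. Accordingly, the theorem does not address paraparticles or non-Abelian anyons, whose counts leave an internal state undetermined. Finally, we have not computed $K$ and~$\kappa$, and we do not claim that the rate~$\sqrt\eps$ is optimal.

\section*{Conclusion}

Given Feynman's rules and atomic counting outcomes, the symmetrization postulate follows from the additivity of mean counts in circuits of three beam splitters. The dependence of many-particle amplitudes on a labeled model, or on the one-particle unitary, is a conclusion of the argument. So are the exclusion principle and the bosonic factors for repeated outcomes. No particle is labeled in the assumptions, which compare only two experiments on the same apparatus: one with the particles sent together, and one with the particles sent singly.

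Because the derivation is stable, it also delimits the possible exceptions. Within this framework, any departure from bosonic or fermionic behavior must appear, with at most polynomial loss, as an effect of the particles on one another's mean density.

\appendix

\section{Covariance from mean counts}\label{app:cov}

We prove Eqs.~\eqref{eq:cov} and~\eqref{eq:swap}. The constants implied by $O(\cdot)$ are absolute.

\subsection{Restriction to four modes}

Let $Q$ be a set of between two and four modes. Fix the counts outside~$Q$, and let $\cK$ be the span of the patterns in~$\Omega$ that have these counts. Then $\dim\cK\le(N+1)^3$, and the whole space is the direct sum of such blocks. By Eq.~\eqref{eq:iso}, each block is invariant under the gates within~$Q$, and under $n(X)$ for $X$ supported in~$Q$. Below, all gates, indices and matrices are confined to~$Q$.

For operators on~$\cK$, define
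\begin{equation*}
\langle A,A'\rangle=\frac{\tr(A^\dagger A')}{\dim\cK},\qquad\|A\|_2^2=\langle A,A\rangle.
\end{equation*}
Since $\|A\|\le(N+1)^{3/2}\|A\|_2$, an estimate $\|A\|_2^2=O(N\eps)$ on every block implies that $A$ is negligible.

Let $S_{ik}=\langle n_i,n_k\rangle$. Multiply the difference in Eq.~\eqref{eq:add} by~$\ell_k$, and average over the patterns of~$\cK$. For circuits of at most three gates, this gives
\begin{equation}\label{eq:corr}
\langle n_k,W_\cC^\dagger n_jW_\cC\rangle=\sum_i|(u_\cC)_{ji}|^2S_{ik}+O(N\eps).
\end{equation}

\subsection{Transpositions}

Let $W$ belong to a gate whose one-particle matrix is the transposition~$\tau$ of $i$ and~$j$. By Eq.~\eqref{eq:corr},
\begin{align*}
\|W^\dagger n_jW-n_i\|_2^2&=S_{jj}-S_{ii}+O(N\eps),\\
\|W^\dagger n_iW-n_j\|_2^2&=S_{ii}-S_{jj}+O(N\eps).
\end{align*}
Adding these shows that both are $O(N\eps)$. Hence $(n_j-m_i)W\ket m\approx0$ and $(n_i-m_j)W\ket m\approx0$, while the other counts are unchanged. Because counts are integers, the component of~$W\ket m$ on patterns other than~$\tau m$ is negligible. So $\tau m\in\Omega$, and Eq.~\eqref{eq:swap} holds.

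The set of patterns of~$\cK$ is thus invariant under permutations of~$Q$. Consequently, $S_{ik}$ takes exactly one value, $b$, for $i\ne k$, and one value, $a+b$, for $i=k$. For Hermitian matrices, define the unitarily invariant form
\begin{equation*}
B(X,Y)=a\tr(XY)+b\tr X\tr Y.
\end{equation*}
Let $Z$ and~$Z'$ be real diagonal matrices of norm at most one. Then $\|n(Z)\|_2^2=B(Z,Z)$ exactly, and Eq.~\eqref{eq:corr} becomes
\begin{equation}\label{eq:B}
\langle n(Z),W_\cC^\dagger n(Z')W_\cC\rangle=B(Z,u_\cC^\dagger Z'u_\cC)+O(N\eps).
\end{equation}

\subsection{Inner products}

For each circuit~$\cC$, choose a circuit~$\bar\cC$ of the same length with $u_{\bar\cC}=u_\cC^\dagger$. We do not assume that $W_{\bar\cC}=W_\cC^\dagger$. Define the Hermitian operators
\begin{equation*}
x_\cC(Z)=W_\cC^\dagger n(Z)W_\cC,\qquad y_\cC(Z)=W_{\bar\cC}\,n(Z)W_{\bar\cC}^\dagger.
\end{equation*}
Both have squared norm $B(Z,Z)$ in the norm $\|\cdot\|_2$. Suppose that $\cC$ and~$\cC'$ have at most three gates between them. Applying Eq.~\eqref{eq:B} to $\bar\cC$ followed by~$\cC'$ gives
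\begin{multline}\label{eq:xy}
\langle y_\cC(Z),x_{\cC'}(Z')\rangle\\=B(u_\cC^\dagger Zu_\cC,\,u_{\cC'}^\dagger Z'u_{\cC'})+O(N\eps).
\end{multline}
In particular, if $h$ is a single gate or the empty circuit,
\begin{equation}\label{eq:close}
\|x_h(Z)-y_h(Z)\|_2^2=O(N\eps).
\end{equation}

\subsection{The covariance relation}

Let $X$ be one of the basis matrices used to define~$n$. Then $X=u_h^\dagger Zu_h$ and $n(X)=x_h(Z)$, where $h$ is a gate or the empty circuit. Given a gate~$g$, choose $Q$ to contain its two modes and the support of~$X$.

Put $Y=u_g^\dagger Xu_g$ and $\beta=B(Y,Y)=B(Z,Z)$. Let $\cC$ be $g$ followed by~$h$, so that $u_\cC^\dagger Zu_\cC=Y$, and set
\begin{equation*}
v=x_\cC(Z)=W_g^\dagger n(X)W_g,\qquad v'=y_\cC(Z).
\end{equation*}
The matrix~$Y$ is a real combination $\sum_rc_r\,u_{h_r}^\dagger Z_ru_{h_r}$ of at most sixteen basis matrices, with $|c_r|\le1$. Set
\begin{equation*}
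z=\sum_rc_r\,x_{h_r}(Z_r)=n(Y),\qquad z'=\sum_rc_r\,y_{h_r}(Z_r).
\end{equation*}
By Eq.~\eqref{eq:xy}, each of $\langle z',v\rangle$, $\langle v',z\rangle$ and $\langle z',z\rangle$ equals $\beta+O(N\eps)$. By Eq.~\eqref{eq:close}, $\|z-z'\|_2^2=O(N\eps)$. Hence
\begin{equation*}
\|z\|_2^2+\|z'\|_2^2=2\langle z',z\rangle+\|z-z'\|_2^2=2\beta+O(N\eps).
\end{equation*}
Since $\|v\|_2^2=\|v'\|_2^2=\beta$, it follows that
\begin{equation*}
\|v-z'\|_2^2+\|v'-z\|_2^2=O(N\eps).
\end{equation*}
The triangle inequality now gives $\|v-z\|_2^2=O(N\eps)$. This holds on every block, so Eq.~\eqref{eq:cov} holds for the $d^2$ basis matrices. The general case follows by linearity.

\section{Determination of the phases}\label{app:phases}

We show that the phases of the vectors~$\ket m$, $m\in V_\sigma$, can be chosen so that $F_{ij}\approx G_{ij}$ on their span. With Eq.~\eqref{eq:P}, this gives Eq.~\eqref{eq:nG}. The \emph{phase} of a path of open moves is the argument of the product of their amplitudes.

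We use the following observation. Suppose that two consecutive moves of a path are open in either order, and that their operators satisfy Eq.~\eqref{eq:F2}. The two products of amplitudes then differ negligibly, and both have modulus above~$1/2$. So exchanging the two moves changes the phase of the path negligibly.

\subsection{Bosons}

Each pattern~$m$ is reached from $(N,0,\dots,0)$ by $m_2$ moves~$F_{21}$, then $m_3$ moves~$F_{31}$, and so on. Choose the phase of~$\ket m$ so that this path has phase zero. Now append one more move~$F_{j1}$. At most $N$ exchanges turn the resulting path into the chosen path to $m+\delta_{j1}$. So the appended move has negligible phase.

With Eq.~\eqref{eq:bose}, this gives $F_{j1}\approx G_{j1}$, and hence $F_{1j}\approx G_{1j}$. For distinct $j,k\ne1$, Eq.~\eqref{eq:F1} then gives $F_{jk}\approx[G_{j1},G_{1k}]=G_{jk}$.

\subsection{Fermions}

In the basis $a^\dagger_{m[1]}\cdots a^\dagger_{m[N]}\ket0$, every nonzero matrix element of~$G_{j+1,j}$ equals one. Each collision-free pattern~$m$ is reached from $(1,\dots,1,0,\dots,0)$ by open moves~$F_{j+1,j}$. The paths that do so correspond to the orders in which a Young diagram can be built box by box, each row recording the displacement of one particle. The diagram has fewer than $Nd$ boxes.

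Any such order can be sorted into any other by fewer than $(Nd)^2$ exchanges of consecutive boxes that appear in opposite orders in the two. Two such boxes can be added in either order, so their moves act on disjoint pairs of modes, and Eq.~\eqref{eq:F2} applies. All paths to~$m$ therefore have the same phase, up to a negligible amount. Choose the phase of~$\ket m$ so that one of them has phase zero. Then $F_{j+1,j}\approx G_{j+1,j}$.

For $k>j+1$, we have $F_{kj}\approx[F_{k,k-1},F_{k-1,j}]$, and the same relation holds exactly for~$G$. Apply it to a pattern in which mode~$j$ is occupied and mode~$k$ is empty. Just one of the two products in the commutator consists of open moves, according to whether mode $k-1$ is occupied. The other is negligible.

Let $\xi_k$ be the largest error in the amplitude of an open move~$F_{kj}$, relative to~$G_{kj}$. Since the exact amplitudes are~$\pm1$, we obtain $\xi_k\le(1+\zeta)\xi_{k-1}+\zeta$, where $\zeta$ is negligible and independent of $j$ and~$k$. As $\zeta<1/(100d)$ and there are fewer than $d$ steps, every~$\xi_k$ is negligible. Closed moves have negligible amplitude, and the corresponding elements of~$G_{kj}$ vanish. Thus $F_{kj}\approx G_{kj}$ for $k>j$. The case $k<j$ follows by taking adjoints.

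\end{document}
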